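\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A growing number of interacting fronts]{The strongly nonlocal Allen--Cahn equation with a growing number of interacting fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fractional Allen--Cahn equation of order $2s\in(0,1)$ with $N$ nested layers of width $\ep$. For fixed $N$, Hasani and Patrizi proved convergence to a coupled fractional mean curvature flow, as long as that flow is smooth. We make this theorem uniform in $N$ and find its range of validity. For uniformly smooth flows the coupled law locates every phase when $N\ll\ep^{-s}$, and this range is optimal for the class of potentials considered. When $N\sim\ep^{-2s}$ the law fails at leading order. There we prove, for arbitrary continuous data vanishing at infinity and for all times, convergence to a continuum equation with a nonlinear mobility and a bound on the stress.
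\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{pde}
\ep\partial_tu^\ep=\I u^\ep-\ep^{-2s}W'(u^\ep)\quad\text{in }(0,\infty)\times\R^n,\quad n\ge2,
\end{equation}
where $s\in(0,\frac12)$, $\I$ is a negative multiple of $(-\Delta)^s$, and $W$ is a periodic potential. It is a model of Peierls--Nabarro type, whose transition layers represent dislocations.

Hasani and Patrizi \cite[Theorem 1.1]{HP} showed that a fixed number $N$ of nested layers move, as $\ep\to0$, by fractional mean curvature plus a mutual interaction. We ask how many layers this law can describe. There are two thresholds. At $N\sim\ep^{-s}$ the error in the position of a front reaches the spacing between fronts. At $N\sim\ep^{-2s}$ the velocity ceases to be proportional to the force. Both occur long before the layers overlap, which would require $N\sim\ep^{-1}$.

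\subsection{Setting of the problem and main results}
Let $K(z)=|z|^{-n-2s}$. For $u:\R^n\to\R$ and $g:\R\to\R$ put
\[
\I u(x)=\int_{\R^n}(u(x+z)-u(x))K\,dz,\qquad \A g(\xi)=\int_{\R^n}(g(\xi+z_1)-g(\xi))K\,dz,
\]
so that $\A$ is a multiple of the one-dimensional fractional Laplacian. As in \cite{HP}, we assume throughout that, for some $\beta\in(0,1)$,
\begin{equation}\label{W}
W\in C^{4,\beta}(\R)\text{ is $1$-periodic},\quad W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z,\quad \alpha:=W''(0)>0.
\end{equation}
The phase transition $\phi$ is the increasing solution of $\A\phi=W'(\phi)$ with $\phi(-\infty)=0$, $\phi(0)=\frac12$, $\phi(+\infty)=1$. We set $c_0=(\int\phi'^2)^{-1}$.

Let $\Omega^N_t\subset\subset\dots\subset\subset\Omega^1_t$, $t\in[0,T]$, be smoothly evolving bounded open sets with smooth boundaries $\Gamma^i_t$. Let $d_i(t,\cdot)$ be the signed distance to $\Gamma_t^i$, positive inside. The phase function and the \emph{stress} at $y\in\Gamma^i_t$ are
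\[
\chi(t,\cdot)=\sum_{i=1}^N\one_{\Omega^i_t},\qquad S_i(t,y)=\mathrm{P.V.}\int\big(\chi(t,y+z)-i+\tfrac12\big)K\,dz .
\]
In this notation the law of \cite{HP} for the outward velocities, and the initial datum used there, are
\begin{gather}
v_i=c_0S_i,\label{law}\\
u^\ep(0,x)=\sum_{i=1}^N\phi\big(d_i(0,x)/\ep\big).\label{data}
\end{gather}
When $N$ fronts fill a region of unit size, their spacing is $1/N$ and their speed is of order $N$. They travel a unit distance in time $1/N$. We therefore fix $M\ge1$ and assume
\begin{equation}\label{H1}
\dist(\Gamma^i_0,\Gamma^{i+1}_0)\ge\frac1{MN}\quad(1\le i<N),\qquad T\le\frac MN .
\end{equation}
For the finer estimates we also assume that
\begin{equation}\label{H2}
\text{every $\Omega^i_t$ satisfies the interior and exterior ball conditions with radius $1/M$.}
\end{equation}

Our first theorem is the uniform version of the convergence result.

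\begin{thm}\label{T1}
There is $C=C(n,s,W,M)$ with the following property. Let $N\ge1$ and $\ep>0$, let $(\Omega^i_t)$ be a smooth solution of \eqref{law} satisfying \eqref{H1}, and let $u^\ep$ solve \eqref{pde}, \eqref{data}.
\begin{enumerate}
\item[(i)] On $[0,T]\times\R^n$,
\[
|u^\ep-\chi|\le C\big(1+N^{1-\frac1{4s}}+N^2\ep^{2s}\big).
\]
\item[(ii)] Assume also \eqref{H2} and $N\ep^{2s}\le1/C$. Put $\theta=\frac{2s(1-2s)}{1+2s}$ and $\eta=N^2\ep^{2s}+\ep^\theta$. Then $|u^\ep-\chi|\le C(1+\eta)$, and
\[
|u^\ep(t,x)-\chi(t,x)|\le C(N\ep^{2s}+\ep^\theta)\quad\text{whenever }\min_i|d_i(t,x)|\ge C\eta/N .
\]
\end{enumerate}
\end{thm}

Any single smooth flow satisfies \eqref{H1} and \eqref{H2} for some $M$, so part (ii) contains \cite[Theorem 1.1]{HP}. If $N\ep^s\to0$, it identifies all $N+1$ phases outside strips that are negligible compared with the spacing. The constant in part (i) does not depend on the regularity of the flow, and the middle term is at most $1$ when $s\le\frac14$.

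The term $N^2\ep^{2s}$ comes from a correction to the law. Let $\psi$ be a bounded solution of $-\A\psi+W''(\phi)\psi=1-c_0\phi'$, and consider
\begin{equation}\label{law2}
v_i=c_0S_i+c_1\ep^{2s}S_i^2,\qquad c_1=-2c_0^2\int_\R\phi'\psi' .
\end{equation}

\begin{thm}\label{T2}
\begin{enumerate}
\item[(i)] For $N\ge C$, Theorem \ref{T1}(ii) holds for smooth solutions of \eqref{law2}, with $\eta$ replaced by
\[
\tilde\eta=N^{2s-1}+N^{1+2s}\ep^{2s}+N^3\ep^{4s}.
\]
\item[(ii)] There are smooth potentials satisfying \eqref{W} with $c_1\ne0$.
\item[(iii)] Let $c_1\neq0$, and let $\ep\to0$ with $N\ep^{2s}\to0$ and $N\ep^s\to\ell\in(0,\infty]$. There are $a>0$ and solutions of \eqref{law} by concentric balls, satisfying \eqref{H1} and \eqref{H2} with $M=2$, such that for small $\ep$
\[
|u^\ep(t,x)-\chi(t,x)|\ge\max\{\tfrac12,\,aN^2\ep^{2s}\}
\]
at some point with $\min_i|d_i(t,x)|\ge a/N$.
\end{enumerate}
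\end{thm}

Hence neither the range $N\ll\ep^{-s}$ nor the error $N^2\ep^{2s}$ can be improved under \eqref{W}.

\subsection{The continuum regime}
Put $\sigma_-=\min W'$ and $\sigma_+=\max W'$. Lemma \ref{mob} provides an increasing function $c:(\sigma_-,\sigma_+)\to\R$, the speed of a flat front under the stress $\sigma$, such that
\[
c(\sigma)=c_0\sigma+c_1\sigma^2+O(|\sigma|^3),\qquad c(\sigma)\to\pm\infty\quad\text{as }\sigma\to\sigma_\pm .
\]
In particular $c$ is never linear. For $\lambda\in(0,\infty)$ let $V_\lambda(S)=c(\lambda S)/\lambda$ on $J_\lambda=(\sigma_-/\lambda,\sigma_+/\lambda)$. Let $V_0(S)=c_0S$ on $J_0=\R$. The limit problem is
\begin{equation}\label{cont}
\partial_tw=V_\lambda(\I w)\,|\nabla w|,\qquad \I w\in\overline{J_\lambda},
\end{equation}
understood as in Definition \ref{visc}. We call $w_0\in C_0(\R^n)$ \emph{admissible} if $\sigma_-\le\lambda\I w_0\le\sigma_+$ in the sense of distributions. For $\lambda=0$ this is no restriction.

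\begin{thm}\label{T3}
Let $\ep\to0$, $N\to\infty$ and $\lambda_\ep:=N\ep^{2s}\to\lambda\in[0,\infty]$. Let $u^\ep$ solve \eqref{pde} with any data $u_0^\ep\in C_0(\R^n)$ such that $u^\ep_0/N\to w_0$ uniformly. Put $w^\ep(t,x)=u^\ep(t/N,x)/N$, and let $0<t_0<T<\infty$.
\begin{enumerate}
\item[(i)] If $\lambda<\infty$ and $w_0$ is admissible, then \eqref{cont} has a unique solution $w\in C([0,\infty);C_0(\R^n))$ with datum $w_0$, and $w^\ep\to w$ uniformly on $[0,T]\times\R^n$.
\item[(ii)] If $0<\lambda<\infty$, then for every $w_0$ there is an admissible $w_0^*$, determined by $w_0$ and $\lambda$, such that $w^\ep$ converges uniformly on $[t_0,T]\times\R^n$ to the solution with datum $w_0^*$.
\item[(iii)] If $\lambda=\infty$, then $u^\ep(\ep\tau,x)/N\to e^{\tau\I}w_0(x)$ uniformly for $(\tau,x)\in[0,T]\times\R^n$.
\end{enumerate}
\end{thm}

Theorem \ref{T3} needs no nesting, no smooth evolution and no preparation of the data. Theorems \ref{T1} and \ref{T2}(i) keep the smooth-existence hypothesis of \cite{HP}. We do not know whether \eqref{H2}, or the term $N^{1-1/(4s)}$ for $s>\frac14$, can be removed. When $c_1=0$, as for even $W$, Theorem \ref{T2}(i) gives a range larger than $N\ll\ep^{-s}$, but we do not determine the exact one.

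\subsection{Strategies and prior work}
For $s<\frac12$, a fixed number of layers was treated in \cite{DFV} on the line, and in \cite{HP1,HP} in $\R^n$. For $s=\frac12$ see \cite{GM,PVa}. The first corrector goes back to Gonz\'alez and Monneau \cite{GM}.

Patrizi and Sangsawang \cite{PS,PS2} let the number of layers diverge for $n=1$ and $s=\frac12$, and obtained the analogue of \eqref{cont} with $\lambda=0$. Homogenization, and in dimension one the linear (Orowan) law at small density and stress, were studied in \cite{MP,MP2} for $s=\frac12$ and by Patrizi and Valdinoci \cite{PV} for other orders. The fast equation \eqref{fast}, which produces $w_0^*$, is their homogenized equation for $s<\frac12$. Equation \eqref{cont} describes the slower motion that remains after \eqref{fast} has come to rest. For bistable nonlinearities, exact traveling waves were constructed in \cite{GZ}. Since $\sigma-W'$ need not be bistable, we use periodic wave trains, in the spirit of the hull functions of homogenization theory. The divergence of $c$ is related to the nonexistence of degenerate monostable waves in \cite{GH}.

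The barrier in \cite{HP} is a sum over all fronts. Ours is a minimum of single layers, in which the other fronts enter only through one smoothed stress. It needs only one-sided bounds on the distance functions, as in \cite{ESS}. The initial error is absorbed as in \cite{FM}. For Theorem \ref{T3} we take the integer part of a sup-convolution of $u^\ep$ with a small spherical layer, and show that it is an approximate subsolution. Testing with small balls is an idea of \cite{BS}, and integer parts encode interacting fronts in \cite{FIM}. We conclude with the half-relaxed limits of \cite{BP}.

\subsection{Organization of the paper}
Section \ref{s2} contains the geometric estimates, and Section \ref{s3} explains the thresholds formally. Sections \ref{s4} and \ref{s5} treat the operator and the one-dimensional profiles. The barrier is built in Section \ref{s6}, and the theorems are proved in Sections \ref{s7} and \ref{s8}. Two lemmas from Section \ref{s5} are proved in Sections \ref{s9} and \ref{s10}. Appendix \ref{app} deals with concentric spheres.

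\subsection{Notations}
Constants $C$ never depend on $N$ or $\ep$. We write $\jb\xi=(1+\xi^2)^{1/2}$, $q=\phi'$ and $\hat c(\sigma)=c_0\sigma+c_1\sigma^2$. The space $C_0$ consists of the continuous functions vanishing at infinity, and $C^k_b$ of the functions with $k$ bounded continuous derivatives. Finally, $\partial_t^-f(t)=\liminf_{\tau\downarrow0}(f(t)-f(t-\tau))/\tau$.

\section{Motion of the nested fronts}\label{s2}

If consecutive fronts are at distance at least $\gamma$, then $d_i\ge d_{i+1}+\gamma$ on $\R^n$. Therefore
\begin{equation}\label{osc}
|\chi(x+z)-\chi(x)|\le1+\min\{N,|z|/\gamma\},\qquad \int\min\{N,|z|/\gamma\}K\,dz=CN^{1-2s}\gamma^{-2s}.
\end{equation}
In particular $|S_i|\le CN$ if \eqref{H2} holds and $\gamma\ge1/(2MN)$. The next lemma was proved for spheres in \cite[Lemma A.1]{HP}.

\begin{lem}\label{gap}
Along a smooth solution of \eqref{law}, the least distance $\gamma(t)$ between consecutive fronts is nondecreasing. The same holds for \eqref{law2} under \eqref{H1} and \eqref{H2}, if $N\ep^{2s}$ is small.
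\end{lem}

\begin{proof}
Let $x\in\Gamma^{i+1}_t$ and $y\in\Gamma^i_t$ with $|x-y|=\gamma(t)$. Then $d_{j+1}(x+z)\le d_j(y+z)$ for all $j$ and $z$. So $\chi(x+z)\le\chi(y+z)+1$ and $S_{i+1}(x)\le S_i(y)$. Both outward normals point from $x$ to $y$. Hence $\gamma'\ge0$ a.e.\ as long as the velocity is a nondecreasing function of the stress. For \eqref{law2} this is true on $|S|\le CN$, and a continuity argument applies.
\end{proof}

\begin{lem}[Parallel sets]\label{par}
Fix a time at which \eqref{H2} holds and $\gamma\ge1/(MN)$. Put $\chi_r=\sum_j\one_{\{d_j>-r\}}$, and let $0\le\tilde K\le K$ be a smooth radial kernel. If $y\in\Gamma^i$, $e=\nabla d_i(y)$ and $0\le r\le1/(4M)$, then
\[
\tilde K*\chi_r(y-re)\le\tilde K*\chi(y)+C(n,s,M)Nr .
\]
\end{lem}

\begin{proof}
Let $x=y-re$, so that $\nabla d_i(x)=e$. The derivative in $r$ of the left side is
\[
\frac12\sum_j\int_{\{d_j=-r\}}|e-\nabla d_j(z)|^2\tilde K(z-x)\,d\mathcal H^{n-1}(z).
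\]
Put $h_j=|d_j(x)-d_i(x)|\ge|i-j|\gamma$. On the $j$-th surface we have $|z-x|\ge h_j$ and
\[
|e-\nabla d_j(z)|^2\le C\min\{1,\,h_j+|z-x|^2\}.
\]
Indeed, we may assume $h_j,|z-x|\le1/(8M)$. On $B(x,1/(8M))$ both distance functions have bounded Hessians, and $d_j-d_i$ has one sign. Taylor's formula then gives $|\nabla(d_j-d_i)(x)|^2\le Ch_j$, which implies the bound.

Each surface has area at most $C(\varrho^{n-1}+\varrho^n)$ in a ball of radius $\varrho$. So the $j$-th integral is at most $C(1+h_j^{-2s})$ for $j\ne i$, and at most $C$ for $j=i$. The sum is at most $CN$.
\end{proof}

\begin{lem}[Thin strips]\label{strip}
Let $\rho\ge R>0$ and let $D:\R^n\to\R$ be $1$-Lipschitz. Suppose that at every $x$ with $|D(x)|\le5R$ there is a unit vector $e$ with
\begin{equation}\label{semi}
D(x+z)\le D(x)+e\cdot z+|z|^2/\rho\qquad\text{for }|z|\le R.
\end{equation}
Then $|\{-h\le D\le0\}\cap B|\le ChR^{n-1}$ for $0<h\le R$ and every ball $B$ of radius $R$.
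\end{lem}

\begin{proof}
In $\{|D|<5R\}$ we have $|\nabla D|=1$ a.e.\ and $\Delta D\le2n/\rho$ in distributions. In particular the level sets there are null. Let $a$ be the piecewise linear function that rises from $0$ to $1$ on $[-2R,-R]$ and returns to $0$ on $[-h,0]$. Let $\omega\ge\one_B$ be a cutoff on the doubled ball with $|\nabla\omega|\le C/R$. Testing with $\omega\,a(D)$ gives $\int\omega\,a'(D)\ge-CR^{n-1}$, and the claim follows.
\end{proof}

\section{Heuristics}\label{s3}

This section is not used in the proofs. In the variables $x/\ep$ and $t/\ep^{1+2s}$, a layer is nearly flat and feels the nearly constant stress $\sigma=\ep^{2s}S_i$, which is of size $N\ep^{2s}$. It should therefore resemble a traveling wave,
\[
cg'=\A g-W'(g)+\sigma .
\]
Multiplying by $g'$ gives $c\int g'^2=\sigma$. With $g\simeq\phi+\sigma\psi$ we find $c\simeq\hat c(\sigma)$, which is \eqref{law2}. In time $1/N$ the quadratic term moves a front by $N\ep^{2s}$. This equals the spacing when $N\sim\ep^{-s}$. When $N\sim\ep^{-2s}$ the stress is of order one, and the whole function $c$ appears. Outside $[\sigma_-,\sigma_+]$ there is no equilibrium, so such stresses relax on a faster time scale.

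\section{Preliminary results on the fractional Laplacian}\label{s4}

Splitting the integral at a suitable radius gives
\begin{equation}\label{interp}
\|\A f\|_\infty\le C\|f\|_\infty^{1-2s}\|f'\|_\infty^{2s}.
\end{equation}

\begin{lem}\label{curv}
Let $e$ be a unit vector, $a,\xi\in\R$ and $R,\rho>0$. Let $g\in C^1$ be nondecreasing with $\int g'=1$. Then both
\[
\int_{\{|z|<R,\ |e\cdot z-a|\le|z|^2/\rho\}}K\,dz\quad\text{and}\quad\int_{|z|<R}\Big[g\Big(\xi+e\cdot z+\frac{|z|^2}\rho\Big)-g(\xi+e\cdot z)\Big]K\,dz
\]
are at most $C(n,s)R^{1-2s}/\rho$.
\end{lem}

\begin{proof}
The first domain meets $\{r/2<|z|\le r\}$ in a set of volume at most $Cr^{n+1}/\rho$. Sum over $r=2^{-k}R$. For the second integral, write the bracket as an integral of $g'$ and use Fubini's theorem.
\end{proof}

We use the following standard consequences of Duhamel's formula. For data in $C_0$, equation \eqref{pde} has a unique solution in $C([0,\infty);C_0)$. It is $C^1$ for $t>0$, agrees with the viscosity solution, and obeys the comparison principle. Adding an integer gives another solution, so any two solutions satisfy
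\begin{equation}\label{contr}
\|u(t)-\tilde u(t)\|_\infty\le\|u(0)-\tilde u(0)\|_\infty+1 .
\end{equation}

The substitution $u\mapsto-u$ replaces $W$ by $W(-\,\cdot)$, $\phi$ by $1-\phi(-\,\cdot)$, $c_1$ by $-c_1$ and $c$ by $-c(-\,\cdot)$. For this reason we prove only upper bounds. In Theorems \ref{T1} and \ref{T2}(i), the lower bounds follow by applying the same argument to $N-u^\ep$ and $-d_{N+1-i}$.

\section{The phase transition, the correctors, and the mobility}\label{s5}

\subsection{The linearized operator}
By \cite{CS}, and as recalled in \cite[Lemma 5.1]{HP}, $\phi\in C^2_b$ exists, is unique, and satisfies
\[
C^{-1}\jb\xi^{-1-2s}\le q\le C\jb\xi^{-1-2s},\qquad|q'|\le Cq .
\]
Let $\Lin=-\A+W''(\phi)$, so that $\Lin q=0$. For $k=1,2$, let $Y_k$ be the Banach algebra of those $f\in C^k_b(\R)$ with $f(-\infty)=f(+\infty)$ and with $f^{(j)}/q$ bounded for $1\le j\le k$.

\begin{lem}\label{lin}
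\begin{enumerate}
\item[(a)] Let $y\in C_b$ and $\Lin y=f$ in distributions. If $f=O(q)$, then $y=O(q)$. If $f\in Y_k$, then $y\in Y_k$. In particular $q\in Y_2$.
\item[(b)] Let $y$ be Lipschitz, positive somewhere, with $y(\pm\infty)=0$ and $\Lin y\le0$ on $\{y>0\}$. Then $y$ is a multiple of $q$.
\item[(c)] If $f\in Y_k$ and $\int fq=0$, then $\Lin y=f$ has a solution in $Y_k$, unique up to multiples of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $b=W''(\phi)-\alpha=O(\jb\xi^{-2s})$ and $P_t=e^{t\A}$. The kernel of $P_t$ is at most $Ct|\xi|^{-1-2s}$. So the kernel $G\ge0$ of $(\alpha-\A)^{-1}$ is integrable and at most $C|\xi|^{-1-2s}$. Convolution with $G$ thus preserves the bound $O(\jb\xi^{-a})$ for $0\le a\le1+2s$. Iterating $y=G*(f-by)$ proves the first claim.

Next, $y=P_ty+\int_0^tP_r(f-W''(\phi)y)\,dr$, and $P_ty$ is smooth. For small $t$ the integral term is a contraction in $y$ on both $C_b$ and $C^k_b$. Hence $f\in Y_k$ gives $y\in C_b^k$. The first claim applies to $\Lin y'=f'-b'y$ and then, if $k=2$, to $\Lin y''=f''-2b'y'-b''y$. Finally $y(\pm\infty)=f(\pm\infty)/\alpha$.

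(b) Choose a compact interval $I$ outside which $W''(\phi)>0$, and let $a=\max_Iy_+/q$. A negative minimum of $aq-y$ would lie in $\{y>0\}\setminus I$ and contradict $\Lin(aq-y)\ge0$. So $y\le aq$ and $a>0$, with equality at some point. There $\A(aq-y)\le0$, which forces $y\equiv aq$.

(c) The map $y\mapsto G*(by)$ is compact on $C_b$ by the Arzel\`a--Ascoli theorem. By (a) and (b), the kernel of $y\mapsto y+G*(by)$ is $\R q$, so its range has codimension one. Since $q=-G*(bq)$, the range consists of the functions orthogonal to $bq$. It contains $G*f$, because $\int(G*f)bq=-\int fq=0$.
\end{proof}

\subsection{The correctors}
Let $\psi\in Y_2$ solve $\Lin\psi=1-c_0q$. Since $\psi(\pm\infty)=1/\alpha$, we can add a multiple of $q$ to get $\inf\psi>0$. This does not change $c_1$. Using $\int\psi'=\int\psi'\A\psi=0$, we find
\[
\tfrac12\int W'''(\phi)\psi^2q=-\int W''(\phi)\psi\psi'=c_0\int q\psi' .
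\]
So the definition of $c_1$ is exactly the condition for solving
\[
\Lin\psi_2=-c_1q-c_0\psi'-\tfrac12W'''(\phi)\psi^2,\qquad\psi_2\in Y_1 .
\]
Put $\phi_\sigma=\phi+\sigma\psi+\sigma^2\psi_2$. There is $\sigma_0>0$ such that, for $|\sigma|\le\sigma_0$,
\begin{gather}
0<\phi_\sigma'\le Cq,\quad\int\phi'_\sigma=1,\quad C_2^{-1}\le\partial_\sigma\phi_\sigma\le C_2,\quad|\phi_\sigma-\phi|\le\tfrac14,\label{prof}\\
|\hat c(\sigma)\phi_\sigma'-\A\phi_\sigma+W'(\phi_\sigma)-\sigma|\le C|\sigma|^3.\label{res}
\end{gather}
For $\pm\sigma>\sigma_0$ we set $\phi_\sigma=\phi_{\pm\sigma_0}$. The following lemma is proved in Section \ref{s10}.

\begin{lem}\label{nonzero}
There are arbitrarily small smooth perturbations of $1-\cos2\pi u$ that satisfy \eqref{W} and have $c_1\ne0$.
\end{lem}

\subsection{The mobility}
\begin{defn}
A \emph{$(\sigma,c,\kappa)$-wave} is a nondecreasing $g\in C^1(\R)$ such that $g'$ has compact support, $\int g'=1$, and
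\[
|cg'-\A g+W'(g)-\sigma|\le\kappa\quad\text{on }\R .
\]
We call $c$ a \emph{speed for $\sigma$} if such a wave exists for every $\kappa>0$.
\end{defn}

Cutting off $\phi_\sigma'$ and renormalizing its integral changes $\phi_\sigma$ by $O(R^{-2s})$ in $C^1_b$. So for $|\sigma|\le\sigma_0$ and large $R$, by \eqref{interp} and \eqref{res},
\begin{equation}\label{cut}
\text{there is a $\big(\sigma,\hat c(\sigma),C|\sigma|^3+CR^{-2s}\big)$-wave with $\operatorname{supp}g'\subset[-R,R]$.}
\end{equation}

\begin{lem}\label{mob}
Every $\sigma\in(\sigma_-,\sigma_+)$ has a speed. Any choice $c(\sigma)$ of speeds is strictly increasing, satisfies $c(\sigma)=\hat c(\sigma)+O(|\sigma|^3)$ near $0$, and tends to $\pm\infty$ as $\sigma\to\sigma_\pm$.
\end{lem}

The proof is in Section \ref{s9}. By monotonicity the speed is unique for all but countably many $\sigma$. We fix one choice; Definition \ref{visc} does not depend on it.

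\section{Construction of barriers}\label{s6}

In this section $\ep=1$, and constants depend only on $n$, $s$ and $W$. Given $R\ge1$ and $\gamma,\rho\ge10R$, set
\[
\mu=R^{-2s},\qquad L=\mu+N^{1-2s}\gamma^{-2s},\qquad E=L\mu+L^3+\mu R/\rho .
\]
Note that $\mu/R\le\mu^2\le E$. Write $K=K^<+K^>$ with $K^>(z)=\omega(|z|/R)K(z)$. Here $\omega$ is a fixed smooth nondecreasing function, equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put $m=\int K^>=C\mu$.

Let $D_1,\dots,D_N$ be continuous on $[0,T]\times\R^n$ and $1$-Lipschitz in $x$, with $D_i\ge D_{i+1}+\gamma$. Suppose that as $|x|\to\infty$ they all tend to $+\infty$, or all to $-\infty$, uniformly in $t$. Put $D_{N+1}=-\infty$ and
\[
X_h=\sum_{j=1}^N\one_{\{D_j>-h\}},\qquad X=X_0,\qquad s_i=K^>*(X-i+\tfrac12).
\]
The bounds \eqref{osc} hold for $X$, and they give
\begin{equation}\label{si}
|\nabla s_i|\le C\mu/R,\qquad |s_i|\le CL\quad\text{where }|X-i|\le2 .
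\end{equation}

\begin{prop}\label{bar}
There are $c_*,C_*>0$ such that the following holds if $L+R/\rho\le c_*$. Assume that wherever $|D_i(t,x)|\le5R$, the function $D_i(t,\cdot)$ satisfies \eqref{semi} and, if $t>0$,
\begin{equation}\label{speed}
\partial_t^-D_i(t,x)\ge\hat c(s_i(t,x'))+C_*E\quad\text{for some $x'$ with }|x'-x|\le|D_i(t,x)|.
\end{equation}
Let $u$ be a bounded, uniformly continuous classical solution of \eqref{pde} with $u(0,\cdot)\le\sum_{j=1}^N\phi(D_j(0,\cdot))$. Then, on $[0,T]\times\R^n$,
\begin{equation}\label{upper}
u\le X+CL+C\jb{D_{X+1}}^{-2s}.
\end{equation}
\end{prop}

\begin{proof}
We choose large constants $A$, $A'$, $C_1$ in this order, and then take $C_*=3c_0C_1$ and $c_*$ small. Since $E\le2c_*L$, we may assume $C_1E\le L$. The constants $C$ below are then independent of $C_1$. Set
\begin{gather*}
\Phi(\xi,\sigma)=\phi_\sigma(\xi)+A\mu\jb\xi/R,\qquad\vartheta(t)=A'Le^{-t/C_2},\\
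p(t)=2c_0\int_0^t\vartheta\le1,\qquad\sigma_i=s_i+C_1E+\vartheta .
\end{gather*}
Call a pair $(i,\xi)$ \emph{allowed} at $(t,x)$ if $1\le i\le N+1$, $|\xi|\le3R$ and $\xi\ge D_i(t,x)+p(t)$. The barrier is
\[
v(t,x)=\min\big\{i-1+\Phi(\xi,\sigma_i(t,x)):(i,\xi)\text{ allowed at }(t,x)\big\}.
\]

\emph{Step 1: minimizers.} If $A$ is large, every minimizer has $|\xi|<R$. Indeed, $\partial_\xi\Phi<0$ for $\xi\le-R$ by \eqref{prof}. If $\xi\ge R$ and $i\le N$, then $(i+1,-R/2)$ is allowed. It gives a smaller value, because $\sigma_{i+1}\le\sigma_i$ and $1+\phi_\sigma(-R/2)\le\phi_\sigma(R)+C\mu$. If $\xi\ge R$ and $i=N+1$, use $(i,-R/2)$ instead.

It follows that $v$ is continuous. It has a limit as $|x|\to\infty$, uniformly in $t$, so it is uniformly continuous. The pair $(X+1,\max\{D_{X+1}+p,-R\})$ shows that $v\le X+\frac32$, and that $v$ is at most the right side of \eqref{upper}. Hence a minimizer has $X\le i\le X+2$, so $|s_i|\le CL$ and $|\sigma_i|\le CL$. It remains to prove $u\le v$.

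\emph{Step 2: two convolution estimates.} A cube of diameter $R$ meets at most one of the strips $\{-R\le D_j\le0\}$. Summing Lemma \ref{strip} over such cubes gives
\[
K^>*(X_h-X)\le C\mu h/R\qquad(0<h\le R).
\]
Also $\jb{D_{X+1}}^{-2s}\le C\mu+C\sum_hh^{-2s}(X_h-X)$, where $h$ runs over the powers of two in $[1,R]$. Therefore
\begin{equation}\label{farv}
K^>*v\le K^>*X+CL\mu .
\end{equation}
By \eqref{speed} and \eqref{si}, $\partial_t^-D_j\ge-\frac12$ where $|D_j|\le5R$. So $X(t-\tau,\cdot)\le X_\tau(t,\cdot)$ for small $\tau>0$, and
\begin{equation}\label{times}
s_i(t-\tau,x)\le s_i(t,x)+C\mu\tau/R .
\end{equation}

\emph{Step 3: the first contact.} Let $(i,\xi)$ be a minimizer at $(0,x)$. Since $D_i\le\xi$ and $D_{i+k}\le-k\gamma/2$ for $k\ge1$,
\[
u(0,x)\le i-1+\phi(\xi)+CN^{1-2s}\gamma^{-2s}.
\]
On the other hand $\sigma_i(0,x)\ge(A'-C)L$, with $C$ from \eqref{si}. By \eqref{prof}, a large $A'$ gives $u\le v-L$ at $t=0$.

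Suppose that $u\le v$ fails, and let $t_1$ be the first time at which $\inf_x(v-u)=0$. Add to $u$ a small multiple of a fixed bump function of $x$, centered where this infimum is nearly attained. The new function, still called $u$, solves the equation up to an error $E$. It touches $v$ from below for the first time at some $(t,x)$ with $t>0$. Let $(i,\xi)$ be a minimizer there, and put $\sigma=\sigma_i(t,x)$.

\emph{Step 4: the nonlocal term.} Take $e$ from \eqref{semi} if $D_i(t,x)\ge-5R$, and any unit vector otherwise. In both cases $(i,\xi+e\cdot z+|z|^2/\rho)$ is allowed at $(t,x+z)$ for $|z|\le R$. By \eqref{si},
\[
u(t,x+z)-u(t,x)\le\phi_\sigma(\xi+e\cdot z+|z|^2/\rho)-\phi_\sigma(\xi)+C\mu|z|/R .
\]
We integrate this against $K^<$ using Lemma \ref{curv}. For the part with $K^>$ we use $u\le v$ and \eqref{farv}. The result is
\[
\I u(t,x)\le\int[\phi_\sigma(\xi+z_1)-\phi_\sigma(\xi)]K^<dz+m\big(\tfrac12-\phi_\sigma(\xi)\big)+s_i+CE .
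\]
The function $\phi_\sigma$ differs from the Heaviside function by at most $CL+C\jb\cdot^{-2s}$. The marginal of $K^>$ in $z_1$ is even and bounded by $C_0\mu/R$, with $C_0=C_0(n,s)$. Hence
\[
\int\phi_\sigma(\xi+z_1)K^>dz\ge\tfrac m2-C_0\mu|\xi|/R-CL\mu ,
\]
and so
\begin{equation}\label{e1}
\I u(t,x)\le\A\phi_\sigma(\xi)+s_i+C_0\mu|\xi|/R+CE .
\end{equation}

\emph{Step 5: the potential.} For $|\xi|$ larger than a fixed constant, $W''\ge\alpha/2$ between $\phi_\sigma(\xi)$ and $\Phi(\xi,\sigma)$. For the other $\xi$, these two values differ by at most $C\mu/R$. Taking $A\ge2C_0/\alpha$, we get
\begin{equation}\label{e2}
W'(u(t,x))\ge W'(\phi_\sigma(\xi))+C_0\mu|\xi|/R-CE .
\end{equation}

\emph{Step 6: the time derivative.} Let $V=\hat c(\sigma)-C\mu\jb\xi/R$ with $C$ large. We claim that $(i,\xi-\tau V)$ is allowed at $(t-\tau,x)$ for small $\tau>0$. If $\xi>D_i+p$, this follows from continuity. If $\xi=D_i+p$, then $|x'-x|\le2\jb\xi$. Since $0\le\hat c'\le2c_0$ near $0$, \eqref{si} and \eqref{speed} give
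\[
V\le\hat c(s_i(t,x'))+2c_0(C_1E+\vartheta)<\partial_t^-D_i+p',
\]
which proves the claim. Thus $u(t-\tau,x)\le i-1+\Phi(\xi-\tau V,\sigma_i(t-\tau,x))$, with equality at $\tau=0$. Using \eqref{times}, \eqref{prof} and $\jb\xi\phi'_\sigma\le C$, we obtain
\begin{equation}\label{e3}
\partial_tu(t,x)\ge\hat c(\sigma)\phi_\sigma'(\xi)-\vartheta-CE .
\end{equation}

Combining \eqref{e1}--\eqref{e3} with \eqref{res} yields
\[
E\ge\partial_tu-\I u+W'(u)\ge\sigma-s_i-\vartheta-CE=(C_1-C)E .
\]
This is false for $C_1$ large.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{s7}

We pass to the variables $x/\ep$ and $t/\ep^{1+2s}$, keeping the names $d_i$, $\chi$, $S_i$. Equation \eqref{pde} then has $\ep=1$, the law \eqref{law} is unchanged, and \eqref{law2} becomes $v_i=\hat c(S_i)$. The final time is at most $T'=M/(N\ep^{1+2s})$. By Lemma \ref{gap} we may take $\gamma=1/(MN\ep)$. With $R=\delta/\ep$, where $\delta$ is still to be chosen,
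\[
L=\ep^{2s}(\delta^{-2s}+M^{2s}N).
\]
Below, $a>0$ is a small constant depending on $n,s,W,M$. For each choice of $\delta$, the conditions $\gamma,\rho\ge10R$ and $L+R/\rho\le c_*$ hold once $a$, and then $N\ep^{2s}$, are small enough.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Since $0\le u^\ep\le N$, we may assume that $N\ep^{2s}$ is small. Take $\delta=aN^{-1/(2s)}$ and $\rho=\sqrt\delta/\ep$, so that $L\le CN\ep^{2s}$. Put
\[
D_i=d_i-r(t),\qquad r(t)=\rho+\nu(T'-t),
\]
with $\nu>0$ fixed below.

Let $|D_i(t,x)|\le5R$. Then $d_i(t,x)\ge\rho/2$. Let $y\in\Gamma^i_t$ be a nearest point to $x$, and put $e=(x-y)/|x-y|$ and $x'=y+re$. The inequality $d_i(x+z)\le|x+z-y|$ gives \eqref{semi}. Following $y$ backward along the flow gives $\partial_t^-d_i(t,x)\ge c_0S_i(t,y)$.

The set $\Omega^i_t$ contains a ball of radius $\rho/2$ tangent at $y$, and no other front meets $B(y,R)$. Moreover $X(x'+z)\le\chi(y+z)$ for all $z$, because $|x'-y|=r$. By Lemma \ref{curv},
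\[
S_i(t,y)\ge K^>*(\chi-i+\tfrac12)(y)-C\mu R/\rho\ge s_i(t,x')-C\mu R/\rho .
\]
So \eqref{speed} holds with $\nu=C(L^2+L\sqrt\delta)$.

At $t=0$ and for fixed $x$, no number lies in more than $k=\lceil r(0)/\gamma\rceil$ of the intervals $(D_j,d_j]$. Hence $\sum\phi(d_j)\le k+\sum\phi(D_j)$. Proposition \ref{bar}, applied to $u-k$, gives $u\le\chi+k+C$. Finally,
\[
r(0)/\gamma\le C\big(N\sqrt\delta+\nu\ep^{-2s}\big)\le C\big(N^{1-\frac1{4s}}+N^2\ep^{2s}\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1}(ii) and \ref{T2}(i)]
Take $\rho=1/(M\ep)$. For the law \eqref{law}, let $\delta=a\min\{1/N,\ep^{2s/(1+2s)}\}$ and $E'=E+L^2$. For the law \eqref{law2}, let $\delta=a/N$ and $E'=E$, and write $\eta$ for $\tilde\eta$. In both cases direct substitution gives
\begin{equation}\label{sizes}
\ep^{-2s}E'\le C\eta,\qquad L+(N\ep/\eta)^{2s}\le C(N\ep^{2s}+\ep^\theta).
\end{equation}
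For the last term we use $\eta/N\ge\ep^{2s}$ in the first case, and $\eta/N\ge N^{2s-2}$ in the second.

Put $D_i=d_i+r(t)$, where $r(0)=0$ and $r'=C_3(N\ep^{1+2s}r+E')$. Then $\ep r\le C\eta/N$ on $[0,T']$. Our hypotheses make $\eta/N$ small, so $r\le\rho/4$. By \eqref{H2}, the Hessian of $d_i$ is bounded by $2/\rho$ where $|d_i|\le\rho/2$. This gives \eqref{semi}.

Let $|D_i(t,x)|\le5R$, let $y$ be the projection of $x$ on $\Gamma^i_t$, and put $x'=y-r\nabla d_i(y)$. Then $\partial_td_i(t,x)=v_i(t,y)$. Lemma \ref{par}, after rescaling, and Lemma \ref{curv} give
\[
s_i(t,x')\le S_i(t,y)+CN\ep^{1+2s}r+C\mu R/\rho .
\]
Both stresses are $O(L)$. Hence \eqref{speed} holds if $C_3$ is large, and Proposition \ref{bar} applies.

Since $X\le\chi+1+r/\gamma$, we get $u\le\chi+C(1+\eta)$. At points where $\min_j|d_j|\ge r+\eta/(N\ep)$ we have $X=\chi$ and $|D_{X+1}|\ge\eta/(N\ep)$. There \eqref{upper} and \eqref{sizes} give the second estimate.
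\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii) and (iii)]
Part (ii) is Lemma \ref{nonzero}. For (iii) we return to the original variables. Take the radii $R_i$ and $\tilde R_i$ of Appendix \ref{app}, which solve \eqref{law} and \eqref{law2} with the same data. Let $\chi$ and $\tilde\chi$ be their phase functions. Part (i) applies to $\tilde\chi$, and $\tilde\eta=o(N^2\ep^{2s})$.

Suppose first that $\ell<\infty$. By Lemma \ref{vir} and continuity, there are a fixed $b\in(0,\frac14)$, an index $i$ and a time at which $|R_i-\tilde R_i|=b/N$. Let $|x|=(R_i+\tilde R_i)/2$. Both families have gaps at least $1/N$. So $x$ is at distance at least $b/(2N)$ from all the spheres, and $|\chi-\tilde\chi|=1$ at $x$. Since $\tilde\eta\to0$, part (i) gives $u^\ep-\tilde\chi\to0$ there.

If $\ell=\infty$, use the identity $\sum_i|R_i-\tilde R_i|=\int_0^3|\chi-\tilde\chi|\,d|x|$. By Lemma \ref{vir}, $|\chi-\tilde\chi|\ge N^2\ep^{2s}/C$ at some point. We move this point radially by at most $1/N$, to distance at least $1/(2N)$ from the fronts of $\chi$. This changes $\chi-\tilde\chi$ by a bounded amount. We conclude with $|u^\ep-\tilde\chi|\le C(1+\tilde\eta)$.
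\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s8}

In the first three subsections $\lambda<\infty$, and hence $N\ep\to0$.

\subsection{The limit equation}
If a bounded function is touched from above by a $C^1$ function, then $\I$ of it is defined at that point, with value in $[-\infty,\infty)$. This is because $2s<1$.

\begin{defn}\label{visc}
A bounded upper semicontinuous $w$ is a \emph{subsolution} of \eqref{cont} if, at every local maximum of $w-\varphi$ with $\varphi\in C^1$ and $t>0$,
\[
\I w\ge\inf J_\lambda,\qquad\partial_t\varphi\le V_\lambda(S)|\nabla\varphi|\quad\text{for all }S\in J_\lambda\text{ with }S>\I w .
\]
\emph{Supersolutions} are defined symmetrically, with $\I w\le\sup J_\lambda$. A \emph{solution} is both.
\end{defn}

\begin{lem}\label{comp}
Let $w_1$ be a subsolution and $w_2$ a supersolution, both tending to $0$ as $|x|\to\infty$, locally uniformly in $t\geq0$. If $w_1\le w_2$ at $t=0$, then $w_1\le w_2$.
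\end{lem}

\begin{proof}
Otherwise, for suitable $T,\kappa>0$ and small $\delta$, the function
\[
w_1(t,x)-w_2(t',y)-\frac\kappa{T-t}-\frac{|x-y|^2+|t-t'|^2}{2\delta}
\]
has a positive maximum over $[0,T)^2\times\R^{2n}$, at a point with $t,t'>0$. There
\[
w_1(t,x+z)-w_1(t,x)\le w_2(t',y+z)-w_2(t',y)
\]
for all $z$. The inequality is strict for large $|z|$, since $w_1(t,x)>w_2(t',y)$. So there is $S$ with $\I w_1(t,x)<S<\I w_2(t',y)$, and the constraints force $S\in J_\lambda$. The two viscosity inequalities with this same $S$ give $\kappa/(T-t)^2\le0$, which is absurd.
\end{proof}

\subsection{An integer-valued approximate subsolution}
Fix $S\in J_\lambda$ and $\kappa>0$, and put $V=V_\lambda(S)$. Let $\delta=N^{-a}$ with $1<a<1/(2s)$, and $R=\delta/\ep$. Then
\[
N\delta\to0,\qquad R^{-2s}=o(\lambda_\ep).
\]
For small $\ep$ there is a $(\lambda_\ep S,\lambda_\ep V,\kappa\lambda_\ep)$-wave $g$ with $|g|\le2$ and $\operatorname{supp}g'\subset[-R,R]$. For $\lambda=0$ this follows from \eqref{cut}. For $\lambda>0$ a fixed wave from Lemma \ref{mob} will do. Put $U=Nw^\ep$ and
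\[
\Psi(z)=g\Big(\frac{|z|-3\delta}\ep\Big),\qquad F(t,y)=\max_{|z|\le5\delta}\big(U(t,y+z)-\Psi(z)\big),\qquad k^\ep=\lfloor F\rfloor .
\]
The function $k^\ep$ is upper semicontinuous. It differs from $\max_{|z|\le5\delta}U(t,y+z)$ by at most $3$.

\begin{lem}\label{cons}
Fix $\Lambda,r>0$, and let $\ep$ be small. Suppose that $k^\ep/N-\varphi$ has a maximum at $(t,y)$, $t>0$, relative to some set $(t-h,t]\times B(y,r)$ on which $\varphi$ is $C^1$ with $|\nabla\varphi|\le\Lambda$. Suppose also that
\begin{equation}\label{stress}
\frac1N\int_{|z|>r}\big(k^\ep(t,y+z)-k^\ep(t,y)\big)K\,dz+\Lambda\int_{|z|<r}|z|K\,dz\le S-2\kappa .
\end{equation}
Then $\partial_t\varphi\le V|\nabla\varphi|$ at $(t,y)$.
\end{lem}

\begin{proof}
Suppose $\partial_t\varphi>V|\nabla\varphi|$. Let $j=k^\ep(t,y)$, let $z_0$ realize $F(t,y)$, and put $x=y+z_0$. Consider the vectors $b$ with $\partial_t\varphi+b\cdot\nabla\varphi>0$ at $(t,y)$; there is at least one. For small $\tau>0$ we have $k^\ep(t-\tau,y-\tau b)<j$, and hence $F(t-\tau,y-\tau b)<j\le F(t,y)$. Therefore $F(t,y)=j$, and $\partial_tU+b\cdot\nabla U\ge0$ at $(t,x)$.

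If $\nabla\varphi=0$, every $b$ is of this kind, so $\nabla U=0$ and $\partial_tU\ge0$. Otherwise $\nabla U$ is a nonnegative multiple of $\nabla\varphi$, and we may take $b=-V\nabla\varphi/|\nabla\varphi|$. In both cases
\begin{equation}\label{Ut}
\partial_tU\ge V|\nabla U|\quad\text{at }(t,x).
\end{equation}

If $|z_0|\ge4\delta$, then $\Psi(z_0)=\Psi(0)+1$, so $F(t,x)\ge j+1$. This contradicts $k^\ep(t,x)\le j+5\Lambda N\delta$. Thus $|z_0|<4\delta$. With $\xi=(|z_0|-3\delta)/\ep$, we then have $U=j+g(\xi)$ and $|\nabla U|=g'(\xi)/\ep$ at $(t,x)$.

For $|z|\le\delta$,
\[
U(t,x+z)\le j+\Psi(z_0+z)\le j+g\big(\xi+(e\cdot z+|z|^2/\delta)/\ep\big).
\]
Here $e=z_0/|z_0|$ if $|z_0|\ge\delta$. If $|z_0|<\delta$ any unit vector works, since then $\Psi(z_0+z)=\min g$. For $|z|>\delta$ we use
\[
U(t,x+z)-U(t,x)\le F(t,y+z)-j\le k^\ep(t,y+z)-j+1 .
\]
Lemma \ref{curv} and \eqref{stress} now give $\ep^{2s}\I U(t,x)\le\A g(\xi)+\lambda_\ep(S-2\kappa)+CR^{-2s}$. Since $\ep\lambda_\ep\partial_tU=\ep^{2s}\I U-W'(U)$, inequality \eqref{Ut} yields
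\[
\lambda_\ep Vg'(\xi)-\A g(\xi)+W'(g(\xi))-\lambda_\ep S\le-2\kappa\lambda_\ep+o(\lambda_\ep).
\]
This contradicts the choice of $g$.
\end{proof}

\subsection{Proof of part (i)}
By \eqref{contr} the functions $w^\ep$ are uniformly bounded. Let $\overline w$ and $\underline w$ be their upper and lower half-relaxed limits. Then $\overline w$ is also the upper limit of $k^\ep/N$, for any $S$ and $\kappa$.

\emph{The subsolution property.} Let $\overline w-\varphi$ have a strict local maximum at a point $P$ with positive time, and let $S\in J_\lambda$ with $S>\I\overline w(P)$. For small $\kappa$ and $r$, inequality \eqref{stress} holds strictly at $P$ with $\overline w$ in place of $k^\ep/N$. Along a subsequence, $k^\ep/N-\varphi$ has maxima over a fixed neighborhood at points $P_\ep\to P$, with $k^\ep(P_\ep)/N\to\overline w(P)$. By Fatou's lemma, \eqref{stress} holds at $P_\ep$. Lemma \ref{cons} gives $\partial_t\varphi\le V_\lambda(S)|\nabla\varphi|$ at $P$.

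For the constraint, let $\lambda>0$ and take instead maxima $P_\ep$ of $w^\ep-\varphi$. There
\[
\I w^\ep=N\ep\,\partial_t\varphi+W'(U)/\lambda_\ep\ge\sigma_-/\lambda+o(1).
\]
The same splitting of the integral gives $\limsup\I w^\ep(P_\ep)\le\I\overline w(P)$. So $\overline w$ is a subsolution. By symmetry, $\underline w$ is a supersolution.

\emph{The initial datum and the decay.} Let $f\in C^1_b$ satisfy $f\ge w_0$ and $\sup\I f<S$, where $0<S\in J_\lambda$. We claim that
\begin{equation}\label{fb}
w^\ep\le f+V_\lambda(S)\|\nabla f\|_\infty t+o(1)\quad\text{uniformly on }[0,T]\times\R^n .
\end{equation}
Let $\kappa$ be small and $\varphi=f+(V_\lambda(S)\|\nabla f\|_\infty+\kappa)t$. Then $k^\ep/N-\varphi\le o(1)$ at $t=0$ and at spatial infinity. If its supremum stayed above a positive constant along a sequence, it would be attained at a positive time. At such a global maximum \eqref{stress} holds for a fixed small $r$, contradicting Lemma \ref{cons}. Letting $\kappa\to0$ proves \eqref{fb}.

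First take $f=\kappa+\|w_0\|_\infty\omega(x/\varrho)$, where $\omega$ is a cutoff equal to $1$ on the unit ball and $\varrho$ is large. Then $\I f$ and $\nabla f$ are small. With the symmetric lower bound, we find that for every $\kappa>0$
\begin{equation}\label{decay}
|w^\ep|\le2\kappa+o(1)\quad\text{for $t\le T$ and $x$ outside a fixed ball}.
\end{equation}
This holds for every $w_0$.

If $w_0$ is admissible, take for $f$ a mollification of $(1-\kappa)w_0$ plus a small constant. Then $\sup\I f<\sup J_\lambda$, and \eqref{fb} gives $\overline w(0,\cdot)\le w_0$. Likewise $\underline w(0,\cdot)\ge w_0$. Lemma \ref{comp} shows that $\overline w=\underline w$, and that this function is the unique solution. The convergence is locally uniform, and by \eqref{decay} it is uniform.\qed

\subsection{Proof of parts (ii) and (iii)}
The function $z^\ep(\tau,x)=u^\ep(\ep\tau,x)/N$ solves
\begin{equation}\label{zeq}
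\partial_\tau z^\ep=\I z^\ep-W'(Nz^\ep)/\lambda_\ep .
\end{equation}
Hence $|z^\ep(\tau)-e^{\tau\I}z^\ep(0)|\le C\tau/\lambda_\ep$, which proves (iii).

Now let $0<\lambda<\infty$. Put $H=0$ on $\overline{J_\lambda}$, and $H(S)=\big(\int_0^1(S-W'(u)/\lambda)^{-1}du\big)^{-1}$ elsewhere. This function is continuous and nondecreasing. We first show that $z^\ep$ converges, uniformly for bounded $\tau$, to the solution $\Sigma_\tau w_0$ of
\begin{equation}\label{fast}
\partial_\tau z=H(\I z),\qquad z(0,\cdot)=w_0 .
\end{equation}
This is essentially the homogenization result of \cite{PV}; here is a short proof for our data.

For $S\notin\overline{J_\lambda}$, let $h$ solve $H(S)h'=S-W'(h)/\lambda$. Then $h'>0$ and $h(\cdot+1)=h+1$. Suppose that $\varphi$ touches the upper limit $\overline z$ strictly from above, at a point where $\I\overline z<S$. At nearby maxima of $h^{-1}(Nz^\ep)/N-\varphi$ we have $\partial_\tau z^\ep=h'\partial_\tau\varphi$ and, as before, $\limsup\I z^\ep<S$. So \eqref{zeq} gives $\partial_\tau\varphi\le H(S)$. The case $S\in\overline{J_\lambda}$ follows by letting $S\downarrow\sup J_\lambda$. Thus $\overline z$ is a subsolution, and the lower limit is a supersolution. The bound after \eqref{zeq} gives the initial datum. Estimate \eqref{decay} gives decay at infinity, uniformly in $\tau\ge0$. The proof of Lemma \ref{comp} applies to \eqref{fast} and yields the convergence.

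By \eqref{contr} the semigroup $\Sigma_\tau$ is nonexpansive on $C_0$. It commutes with translations, so its orbits are equicontinuous, and by the uniform decay they are precompact. By part (i), it fixes every admissible function.

Next let $w_0\in C_c^\infty$ and $z^\ep(0)=w_0$. The energy inequality for \eqref{zeq} gives
\[
\int_0^\infty\!\!\int|\partial_\tau z^\ep|^2\le-\frac12\int w_0\I w_0+\frac1{N\lambda_\ep}\int W(Nw_0)\le C.
\]
So the limit has $\partial_\tau z\in L^2((0,\infty)\times\R^n)$. By \eqref{zeq}, it also satisfies $\sigma_-\le\lambda(\I z-\partial_\tau z)\le\sigma_+$ in distributions. Consequently every limit point of $\Sigma_\tau w_0$ as $\tau\to\infty$ is admissible. It is then a fixed point, and the whole orbit converges to it by nonexpansiveness. By density, $w_0^*=\lim_{\tau\to\infty}\Sigma_\tau w_0$ exists and is admissible for every $w_0\in C_0$.

Finally, given $\kappa>0$, fix $\tau$ such that $\|z^\ep(\tau)-w_0^*\|_\infty\le\kappa$ for small $\ep$. Compare $u^\ep(\ep\tau+\cdot)$ with the solution starting from $Nw_0^*$, using \eqref{contr} and part (i). The time shift for $w^\ep$ is $N\ep\tau\to0$, so (ii) follows.\qed

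\section{Proof of Lemma \ref{mob}}\label{s9}

\emph{Monotonicity and expansion.} Let $g$ be a $(\sigma,c,\kappa)$-wave and $\tilde g$ a $(\tilde\sigma,\tilde c,\tilde\kappa)$-wave, with $\sigma+\kappa<\tilde\sigma-\tilde\kappa$. Add an integer and a small constant to $\tilde g$, keeping this strict inequality, so that $g(-\infty)<\tilde g(-\infty)<g(+\infty)$. Then some translate of $\tilde g$ touches $g$ from above. At the contact point $(\tilde c-c)g'\ge\tilde\sigma-\tilde\kappa-\sigma-\kappa>0$, so $c<\tilde c$. This proves monotonicity. Comparing with the waves \eqref{cut} at the stresses $\sigma\pm(C'|\sigma|^3+\kappa)$, with $C'$ large, and letting $\kappa\to0$, gives the expansion.

\emph{Periodic waves.} Let $\ell\ge1$. Consider the nondecreasing functions $h$ for which $h-\xi/\ell$ is $\ell$-periodic, and define $\A h=\A(h-\xi/\ell)$. Those whose periodic part has mean zero form a compact convex subset $\mathcal K$ of $L^2(0,\ell)$. The equation $\partial_th=\A h-W'(h)+\sigma$ preserves monotonicity. Follow its flow by the unique translation that restores the zero mean. This gives a continuous semiflow on $\mathcal K$. It has a rest point: apply Schauder's theorem to the time $1/k$ map and let $k\to\infty$. We obtain a solution of the form $h(\xi+c_\ell t)$.

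Fix $t$ with $t\|W''\|_\infty\le\frac12$, and let $\Delta_a$ be the difference operator of step $a$. The periodic part of $h$ is bounded by $1$, so Duhamel's formula on $[0,t]$ gives
\[
\|\Delta_ah\|_\infty\le C|a|+\tfrac12\|\Delta_ah\|_\infty,\qquad\|\Delta_a^2h\|_\infty\le Ca^2+\tfrac12\|\Delta_a^2h\|_\infty+C\|\Delta_ah\|_\infty^2 .
\]
Hence $|h'|+|h''|\le C$, uniformly in $\ell$ and $\sigma$, and
\begin{equation}\label{hull}
c_\ell h'=\A h-W'(h)+\sigma .
\end{equation}
It follows that $|c_\ell|\,\|h'\|_\infty\le C$, and then $|\A h|\le C|c_\ell|^{-2s}$ by \eqref{interp}. Evaluating \eqref{hull} where $W'(h)=\sigma_\pm$ gives
\begin{equation}\label{cb}
-C(\sigma-\sigma_-)^{-1/(2s)}\le c_\ell\le C(\sigma_+-\sigma)^{-1/(2s)} .
\end{equation}

\emph{Existence of a speed.} Let $c_\ell\to c$ along a sequence $\ell\to\infty$, and put $a=\sqrt\ell/2$. After a translation, $h(a)-h(-a)\le2/\sqrt\ell$. Since $h''$ is bounded, $h'\to0$ uniformly on $[-a,a]$. Choose a continuous $\omega\ge0$ supported in $[-1,\ell+1]$ with $\sum_k\omega(\cdot+k\ell)=1$. Define $g$ by $g'=\omega h'$ and $g=h$ on $[1,\ell-1]$. Then $\int g'=1$, and $g-h\to0$ in $C^1([-a,\ell+a])$.

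On $[-a/2,\ell+a/2]$ we have $\A g-\A h\to0$, because jumps longer than $a/2$ contribute $O(a^{-2s})$. So $cg'-\A g+W'(g)-\sigma\to0$ uniformly there. Outside this interval, $g'=0$ and $\A g=O(a^{-2s})$, while $W'(g)$ keeps its value at the endpoints. The residual therefore tends to $0$ uniformly on $\R$, and $c$ is a speed.

\emph{Divergence.} Suppose that $c(\sigma)$ stays bounded as $\sigma\uparrow\sigma_+$. By the construction, monotonicity and \eqref{cb}, there are solutions of \eqref{hull} with $\sigma\to\sigma_+$, $\ell\to\infty$ and bounded speeds. Translate them so that $h(0)=0$. A subsequence converges locally in $C^1$ to a bounded nondecreasing $h$ with
\[
ch'=\A h+\sigma_+-W'(h)\ge\A h .
\]
It is not constant, since $W'(0)<\sigma_+$. Take $0\le\omega\in C_c^\infty((-2,-1))$, not identically zero, and test with $\omega(\xi/\varrho)$. This gives
\[
C\ge\varrho^{1-2s}\int h(\varrho\xi)\,\A\omega(\xi)\,d\xi .
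\]
As $\varrho\to\infty$ the integral tends to $(h(+\infty)-h(-\infty))\int_0^\infty\A\omega>0$, a contradiction. The endpoint $\sigma_-$ is symmetric.\qed

\section{Proof of Lemma \ref{nonzero}}\label{s10}

Let $W=1-\cos2\pi u$, so that $q$ and $\psi$ are even. By Lemma \ref{lin} there are odd $\zeta,\Xi\in Y_1$, both $O(q)$, with
\[
\Lin\zeta=q',\qquad\Lin\Xi=\psi'+c_0\zeta .
\]
Suppose that $c_1$ vanishes for all small perturbations of $W$. We show that this forces $\zeta=O(q^2)$, and then that such decay is impossible.

\emph{Step 1: the first variation.} Let $\mathcal Rf$ be the solution of $\Lin y=f-c_0q\int fq$ with $y(0)=0$. By the closed graph theorem, $\mathcal R$ is bounded on $Y_k$. Take $f\in C_c^\infty$ with $\int fq=0$. Define $W_\tau$ by $W_\tau(0)=0$ and $W_\tau'=W'-\tau f\circ\phi^{-1}$ on $(0,1)$, extended periodically. It satisfies \eqref{W} for small $\tau$. The implicit function theorem solves
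\[
y=\mathcal R\big[W''(\phi)y-W_\tau'(\phi+y)+W'(\phi)\big]
\]
in $Y_2$, smoothly in $\tau$. For $\phi^\tau=\phi+y$, the expression $W_\tau'(\phi^\tau)-\A\phi^\tau$ is a multiple of $q$. Testing with $q_\tau=(\phi^\tau)'>0$ shows that it is zero. So $\phi^\tau$ is the phase transition of $W_\tau$. The same argument for the linear equation gives a corrector $\psi_\tau\in Y_2$, smooth in $\tau$, with $\psi_0=\psi$.

Let a dot denote $\partial_\tau$ at $\tau=0$, and now put $y=\mathcal Rf$, so that $\dot q=y'$. Write $Q_\tau=W_\tau''(\phi^\tau)$. Differentiating the equations for $q_\tau$ and $\psi_\tau$ gives
\[
\dot Qq=-\Lin y',\qquad\Lin\dot\psi=-\dot c_0q-c_0y'-\dot Q\psi .
\]
By assumption $\int q_\tau'\psi_\tau=c_1/(2c_0^2)$ vanishes identically. Since $\int\zeta q=0$,
\[
0=\int y''\psi+\int\zeta\Lin\dot\psi=-\int y'(\psi'+c_0\zeta)+\int\frac{\zeta\psi}q\Lin y'=\int Z\,\Lin y',
\]
where $Z=\zeta\psi/q-\Xi$ is odd and belongs to $C^1_b$.

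This identity extends to every $y\in C_c^\infty$ with $y(0)=0$. Indeed, $f=\Lin y$ satisfies $f=O(q)$, $f'=o(q)$ and $\int fq=0$. So it is a limit in $Y_1$ of functions $f_k$ as above. Then $\Lin(\mathcal Rf_k)'=f_k'-W'''(\phi)q\,\mathcal Rf_k$ converges to $\Lin y'$ in $L^1$.

Hence $\Lin Z$ is constant on each half-line. Being continuous and odd, it vanishes. So $Z$ is an odd multiple of $q$, that is, $Z=0$. Since $\inf\psi>0$, we conclude that $\zeta=q\,\Xi/\psi=O(q^2)$.

\emph{Step 2: the sign of $\zeta$.} Let $y\in C^1_b$ be odd and vanish at infinity, with $\Lin y\le0$ on $(0,\infty)$. Put $\bar y=y_+\one_{(0,\infty)}$. The kernel of $\A$ is even and decreasing on $(0,\infty)$, so $\A\bar y\ge\A y$ on $\{\bar y>0\}$. Lemma \ref{lin}(b) then forces $\bar y=0$.

Now $\Lin q'=-W'''(\phi)q^2\le0$ on $(0,\infty)$. Applying the previous paragraph twice gives $q'\le0$ and then $\zeta\le0$ on $(0,\infty)$.

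\emph{Step 3: the contradiction.} Let $\omega$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\omega_\varrho=\omega(\cdot/\varrho)$ for $\varrho\ge1$. On $(-\varrho,\varrho)$ we have $(\A\omega_\varrho)'=\A\omega_\varrho'\ge0$. By Step 2 and oddness, $\int_{-\varrho}^\varrho\zeta\A\omega_\varrho\le0$. Therefore
\[
-q(2\varrho)\ge\int q'\omega_\varrho=\int\zeta\Lin\omega_\varrho\ge-C\int_{|\xi|>\varrho}|\zeta|\ge-C\varrho^{-1-4s}.
\]
For large $\varrho$ this contradicts $q(2\varrho)\ge\varrho^{-1-2s}/C$.\qed

\appendix
\section{Concentric spheres}\label{app}

Start from the balls centered at the origin with radii $2-(i-1)/N$, $1\le i\le N$. Both laws reduce to systems of ordinary differential equations. Let $R_i(t)$ be the radii under \eqref{law}, and $\tilde R_i(t)$ the radii under \eqref{law2}, with $N\ep^{2s}$ small. While the radii stay in $[\frac12,3]$, Lemma \ref{gap} keeps the gaps at least $1/N$, and the speeds are at most $CN$. So there is $T_0\in(0,1)$, independent of $N$ and $\ep$, such that both flows exist up to $T=T_0/N$ with radii in $[\frac12,3]$. They satisfy \eqref{H1} and \eqref{H2} with $M=2$.

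\begin{lem}\label{vir}
If $c_1\ne0$, then $\Delta:=\max_{t\le T}\sum_i|R_i-\tilde R_i|\ge N^2\ep^{2s}/C$.
\end{lem}

\begin{proof}
We use the energy of \cite[Section 1.2]{HP}, written as
\[
\mathcal E(R)=\frac14\iint(\chi(x)-\chi(y))^2K(x-y)\,dx\,dy .
\]
It satisfies $\partial_{R_i}\mathcal E=-|S^{n-1}|R_i^{n-1}S_i$ and is homogeneous of degree $n-2s$. By Euler's identity,
\[
\sum_iR_i^nS_i=-b\,\mathcal E(R),\qquad b=(n-2s)/|S^{n-1}| .
\]
Since $\chi=N$ on $B(0,\frac12)$ and $\chi=0$ outside $B(0,3)$, we have $\mathcal E\ge N^2/C$. The Cauchy--Schwarz inequality gives $\sum_iR_i^nS_i^2\ge N^3/C$, and the same holds for $\tilde R$. The ordered configurations in $[\frac12,3]^N$ with gaps at least $1/N$ form a convex set on which $|S_i|\le CN$. Hence $|\mathcal E(R)-\mathcal E(\tilde R)|\le CN\Delta$.

The two laws give
\[
\frac d{dt}\sum_i\frac{\tilde R_i^{n+1}-R_i^{n+1}}{n+1}=c_0b\big(\mathcal E(R)-\mathcal E(\tilde R)\big)+c_1\ep^{2s}\sum_i\tilde R_i^n\tilde S_i^2 .
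\]
Integrating over $[0,T_0/N]$ yields $|c_1|N^2\ep^{2s}\le C\Delta$.
\end{proof}

\end{document}
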